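\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic Actions on Definite Fillings]{Rigidity of Smooth Cyclic Group Actions on Definite Fillings of the Poincar\'e Homology Sphere}
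\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth compact $4$-manifold with boundary $\Sigma(2,3,5)$, with $H_1(X;\bZ)=0$, and with a negative definite intersection form that is not diagonal. For every prime $p\geq7$ we determine the fixed point data of all smooth $\bZ/p$ actions on $X$ that are free on the boundary. They are the data of an equivariant blow-up of the $E_8$ plumbing action or, when $p=7$, of one further action on the plumbing which has two fixed points. It follows that $\bZ/7$ is the only non-trivial finite group that acts on such a manifold with isolated fixed points. The main tool is a moduli space of $SO(3)$ monopoles over a $2$-parameter family of orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

A smooth cyclic action of odd order on a closed, simply-connected, definite $4$-manifold has the same fixed point data as an equivariant connected sum of linear actions on complex projective planes. This was proved with equivariant instanton moduli spaces by Hambleton--Lee \cite{HL95} and Hambleton--Tanase \cite{HT04}. Baraglia \cite{Ba26} has recently given a Seiberg--Witten proof for groups of prime order. When the manifold has a Brieskorn sphere as boundary, most known results are obstructions to extending an action, for example over a contractible or positive definite filling \cite{AH16,BH22}. No such obstruction can hold for all negative definite fillings, because the Seifert circle action extends over the resolution of the singularity. The question in that case is how far an arbitrary smooth extension can differ from this one.

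Anvari \cite{An16} took up this question for the Poincar\'e sphere $\Sigma=\Sigma(2,3,5)$, the link of $x^2+y^3+z^5=0$. He considered simply-connected fillings with intersection form $E_8$ and homologically trivial $\bZ/p$ actions with isolated fixed points, and showed that the rotation numbers satisfy $a+b\equiv\pm1$ or $\pm7\pmod p$. The preprint version of \cite{An16} goes on to state that no such action exists for $p\geq7$. In the published version the resulting application to $\#^8S^2\times S^2$ is stated for $p=7$ only. Here we determine the fixed point data completely. We allow fixed surfaces, a non-trivial action on homology, any non-diagonal definite form, and any perfect fundamental group.

By a \emph{definite filling} we mean a smooth, compact, connected, oriented $4$-manifold $X$ with $\partial X=\Sigma$, $H_1(X;\bZ)=0$ and negative definite intersection form $Q_X$. By a theorem of Fr{\o}yshov \cite{Fr95}, extended to this generality by Scaduto \cite{Sc18}, $Q_X$ is either diagonal or $E_8\oplus N\langle-1\rangle$ for some $N\geq0$, where $E_8$ is taken negative definite. A free action of a finite group on $\Sigma$ is conjugate to the action of a subgroup, of order prime to $30$, of the circle $t\cdot(x,y,z)=(t^{15}x,t^{10}y,t^6z)$ \cite{LS92}. For $\bZ/p$ we always use the generator $t=\zeta=e^{2\pi i/p}$.

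The \emph{fixed point data} of an action consist of the rotation numbers $(a,b)$ of each isolated fixed point, and the normal rotation number $c$ and self-intersection $k\in\bZ$ of each fixed sphere, written $(c;k)$. Rotation numbers are taken modulo $p$, up to order and a common sign. Equivariant plumbing gives an action $P$ on the $E_8$ plumbing with data
\begin{equation}\label{eq:P}
(1;-2),\quad 3\times(-1,2),\quad 2\times(-2,3),\quad(-3,4),\quad(-4,5).
\end{equation}
For $p=7$ the deformation $x^2+y^3+z^5+\varepsilon yz=0$ gives a second action $P_7$ on the same manifold (Example \ref{ex:seven}). It is homologically non-trivial and has data
\begin{equation}\label{eq:P7}
(-1,2),\quad(-2,3).
\end{equation}
An \emph{equivariant blow-up} is the result of repeatedly blowing up fixed points or free orbits. Blowing up a fixed point changes the data in one of three ways:
\begin{enumerate}
\item[(B1)] a point $(a,b)$ with $a\neq b$ becomes two points $(a,b-a)$ and $(a-b,b)$;
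\item[(B2)] a sphere $(a;k)$ becomes a sphere $(a;k-1)$ and a point $(a,-a)$;
\item[(B3)] a point $(a,a)$ becomes a sphere $(a;-1)$.
\end{enumerate}

\begin{thmA}
Let $X$ be a definite filling with non-diagonal intersection form and let $p\geq7$ be prime. Suppose that $\bZ/p$ acts smoothly on $X$ and freely on $\partial X$. Then the fixed set consists of points and $2$-spheres, and the fixed point data and the equivariant intersection form are those of
\begin{enumerate}
\item an equivariant blow-up of $P$, if the action on the summand $E_8$ is trivial (as it always is for $p\geq11$);
\item an equivariant blow-up of $P_7$ otherwise.
\end{enumerate}
In case \textup{(1)} there is a fixed $2$-sphere. If $Q_X=E_8$, the data are exactly \eqref{eq:P} or \eqref{eq:P7}.
\end{thmA}

An action is \emph{pseudofree} if every element other than the identity has only isolated fixed points. Theorem A decides which groups and forms occur for such actions.

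\begin{thmB}
If a non-trivial finite group acts smoothly and pseudofreely on a definite filling with non-diagonal form, then it is $\bZ/7$ and it acts non-trivially on the summand $E_8$. Such an action exists for every form $E_8\oplus N\langle-1\rangle$. In contrast, for every $N\geq1$ and every prime $p\geq7$, some definite filling with form $N\langle-1\rangle$ admits a smooth pseudofree $\bZ/p$ action.
\end{thmB}

\begin{corC}
Suppose that a non-trivial finite group acts smoothly and pseudofreely on $\#^8S^2\times S^2$, preserving the orientation and a smoothly embedded copy of $\Sigma$. Then the group is $\bZ/7$ and it has exactly four fixed points. Such an action exists.
\end{corC}

\begin{remark}
We do not classify the fixed point data on fillings with diagonal form, for groups of composite order, or for actions that are not free on the boundary.
\end{remark}

The proof starts from the positivity of the equivariant Dirac index, as Baraglia's does in the closed case. The new ingredient is Proposition \ref{prop:key}, which relates a Dirac index to an anti-self-duality index for each invariant root of $E_8$. It comes from combining the $SO(3)$ moduli space of Fintushel and Stern \cite{FS84} with the $SO(3)$ monopole cobordism of Pidstrigach and Tyurin \cite{PT95}, over a $2$-dimensional base. This relation separates the classes of square $-1$ from the $E_8$ summand in equivariant cohomology, so that they can be blown down algebraically. The $G$-signature theorem then identifies what is left.

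\section{Equivariant Dirac Operators}

Until Section \ref{sec:ex}, $X$ and $G=\bZ/p$ are as in Theorem A. The vectors of square $-1$ span the diagonal summand of $H^2(X)=E_8\oplus N\langle-1\rangle$, so $G$ preserves both summands. Since $p$ is odd, the diagonal summand has a standard basis $e_1,\dots,e_N$ permuted by $G$. Let $e_1,\dots,e_n$ be the invariant basis vectors, so that $n\equiv N\pmod p$. A \emph{root} is a vector of square $-2$ in $E_8$.

Write $\Sigma=S^3/\Gamma$, where $\Gamma\subset SU(2)$ is the binary icosahedral group with standard representation $Q$, and $G$ acts by scalars. Attaching a neighborhood of $\infty$ in $(\bC^2\cup\infty)/\Gamma$ to $X$ gives a closed $G$-orbifold $\hX$ with one singular point $\infty$. We choose an invariant metric that is flat near $\infty$. At this point $\Gamma$ acts by $Q$ on the positive spinors and trivially on the negative spinors, and $G$ lies in the other $SU(2)$ factor of $\mathrm{Spin}(4)$.

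Since $H^0(X,\Sigma)=H^1(X,\Sigma)=0$, we have $H^2_G(X,\Sigma)=H^2(X)^G$. Thus an invariant class $v$ determines an equivariant line bundle $L_v$ on $\hX$ that is trivial near $\infty$. Likewise an invariant characteristic vector $\xi$ determines an equivariant spin$^c$ structure that agrees near $\infty$ with the spin structure just described. Let $\Ind D_\xi\in R(G)$ be the index of its Dirac operator. Kawasaki's index theorem \cite{Ka81}, applied to the Dirac and signature operators, gives
\begin{equation}\label{eq:dim}
\dim\Ind D_\xi=\frac{\xi^2-\Sign(X)}8-1=\frac{\xi^2+N}8 .
\end{equation}
The next lemma is the orbifold form of a familiar consequence of Seiberg--Witten theory (compare \cite{Ba26}).

\begin{lem}\label{lem:SW}
Let $\xi=\sum_{i=1}^N\varepsilon_ie_i$ be invariant. If all $\varepsilon_i=\pm1$, then $\Ind D_\xi=0$ in $R(G)$. If one coefficient is $\pm3$ and the others are $\pm1$, then $-\Ind D_\xi$ is a one-dimensional representation.
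\end{lem}

\begin{proof}
By \eqref{eq:dim} it suffices to show that no character has multiplicity $d>0$ in $\Ind D_\xi$. If one does, twist the lift of $G$ so that it is the trivial character. Consider the $G$-invariant solutions of the Seiberg--Witten equations on $\hX$, modulo invariant gauge transformations. This space is compact, and it contains exactly one reducible because $b_1=b^+=0$. After a small perturbation and the removal of a cone about the reducible, it is a compact $(2d-1)$-manifold with boundary $\bC P^{d-1}$. The base point fibration extends the Hopf bundle over this manifold, which is impossible.
\end{proof}

For a virtual representation $W=\sum m_k\zeta^k$ put $\wt(W)=\sum m_kk\in\bF_p$. For an invariant root $\alpha$ let
\[
N_\alpha=H^1-H^0-H^2\in R(G)
\]
be formed from the complex $\Omega^0(L_\alpha)\to\Omega^1(L_\alpha)\to\Omega^+(L_\alpha)$ on $\hX$, with the anti-self-dual (ASD) connection on $L_\alpha$. It has complex dimension $-\alpha^2-1=1$.

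\begin{prop}\label{prop:key}
Let $\alpha$ be an invariant root, and let $\xi=\sum_{i=1}^N\varepsilon_ie_i$ be invariant with all $\varepsilon_i=\pm1$. Then
\[
\wt(N_\alpha)+2\wt(\Ind D_{\xi+2\alpha})=0 .
\]
\end{prop}

We fix $\alpha$ and $\xi$ and prove this in the next two sections.

\section{Uhlenbeck Compactification and General Position}

Consider $U(2)$ orbifold bundles $E$ on $\hX$ with determinant $L_\alpha$. All connections will induce the ASD connection on $L_\alpha$, and $\cG$ denotes the determinant-one gauge group. A connection is irreducible if its stabilizer is $\pm1$. The bundle $E$ is determined by $\kappa=-p_1(\mathfrak{su}(E))/4$ and by its isotropy representation $\rho:\Gamma\to SU(2)$ at $\infty$. This is the trivial representation $\theta$, or $Q$, or the Galois conjugate $Q'$.

Let $i(E)$ be the complex index of $D_\xi$ coupled to $E$, and let $d(E)$ be the formal dimension of the ASD moduli space. By \cite{Ka81},
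\[
i(E)=-\frac12-\kappa+\frac1{120}\sum_{\gamma\neq1}\frac{\chi_\rho(\gamma)-2}{\chi_Q(\gamma)-2},\qquad
d(E)=8\kappa-3-\frac1{120}\sum_{\gamma\neq1}\frac{\chi_Q(\gamma)(\chi_\rho(\gamma)^2-4)}{\chi_Q(\gamma)-2}.
\]
The character $\chi_Q$ takes the values $-2,0,1,-1$ on $1,30,20,20$ elements respectively, and each of the values $(\pm1\pm\sqrt5)/2$ on $12$ elements. For $\rho=\theta,Q,Q'$ the first sum is therefore $0,119,191$ and the second is $0,112,208$. Since $i(E)$ is an integer, every bundle is one of the following, with $m\in\bZ$.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}\hline
\text{bundle}&\kappa&d&i\\\hline
E(\theta,m)&60/120-m&1-8m&m-1\\
E(Q,m)&59/120-m&-8m&m\\
E(Q',m)&11/120-m&-4-8m&m+1\\\hline
\end{array}
\end{equation}
The two bundles of interest are $E_0=E(\theta,0)=L_\alpha\oplus\bC$ and $E_1=E(Q,0)$. On a bundle with $\kappa<1/2$ \emph{every connection is irreducible}: the representations $Q$ and $Q'$ are irreducible, and a sum of line bundles has $\kappa\geq0$ because $Q_X$ is negative definite.

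We will not restrict to invariant connections. Instead we work on the fibers of
\[
\hX\times_GS^3\longrightarrow S^3/G
\]
over the $2$-skeleton $B$ of the lens space. This consists of a circle $C$ and a disk $D$ attached to it by a $p$-fold covering. Choose the generator $[B]\in H_2(B;\bF_p)$ so that the flat bundle associated with $W\in R(G)$ has $\langle c_1,[B]\rangle=\wt(W)$. Near $\infty$ the family has structure group $SU(2)$, and $SU(2)$ bundles over $S^3/G$ are trivial. Hence \emph{near $\infty$ the family is a product}, together with its metric, its spinor bundles and $L_\alpha$.

Let $W^\pm$ be the spinor bundles of $\xi$. The $SO(3)$ monopole equations for a connection $A$ on $E$ and a section $\Phi$ of $W^+\otimes E$ are
\begin{equation}\label{eq:mon}
F_A^+=(\Phi\Phi^*)_{00}+\nu_1,\qquad D_A\Phi=\nu_2 .
\end{equation}
Here $F_A$ is the trace-free curvature, $(\Phi\Phi^*)_{00}$ is the component of $\Phi\Phi^*$ in $\Lambda^+\otimes\mathfrak{su}(E)$, and $\nu=(\nu_1,\nu_2)$ is a perturbation. We use configurations of class $L^6_1$, modulo the group $\cG\times_{\pm1}S^1$, where $S^1$ rotates $\Phi$. This group acts freely when $A$ is irreducible and $\Phi\neq0$.

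Our perturbations are switched off where curvature concentrates, following an idea of Donaldson \cite{Do90} that is also used in \cite{FL98}. They are defined on \emph{ideal configurations} $(z,A,\Phi,\mathbf x)$, on all bundles at once. Here $z\in B$ and $\mathbf x=(x_1,\dots,x_\ell)$ is a tuple of points in the fiber over $z$.

Trivialize the family over a small ball in $S^3/G$. Let $K\subset\hX$ be the complement of finitely many small open balls with disjoint closures, one of them centered at $\infty$. Let $\beta\geq0$ be a smooth function equal to $1$ near $\partial K$ and to $0$ near $\infty$. Choose a configuration $(A_0,\Phi_0)$ on $K$ with $A_0$ irreducible and $\Phi_0\neq0$, and a small bounded slice through it on which $\|\Phi\|_{L^2(K)}$ is bounded away from zero. Finally choose a smooth section $\sigma$ of the target of \eqref{eq:mon}, supported in the interior of $K$. If no $x_j$ lies in $K$, and $(A,\Phi)|_K=u\cdot q$ for a bundle isomorphism $u$ of constant determinant and a point $q$ of the slice, put
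\[
\nu=b_1(z)\,b_2(q)\,b_3\Big(\int\beta|F_A|^2+8\pi^2\sum_j\beta(x_j)\Big)\,u\cdot\sigma .
\]
Otherwise put $\nu=0$. The $b_j$ are bump functions on the ball, the slice and the real line, with $b_3=1$ on $[0,1]$ and $b_3=0$ on $[2,\infty)$. Linear combinations of these maps are perturbations of \emph{type II}. They vanish near $\Phi=0$. Perturbations of \emph{type I} are defined in the same way from connections alone, with $\sigma\in\Omega^+(\mathfrak{su}(E))$. They vanish near reducible connections.

Any sum of these perturbations is smooth and gauge equivariant. It vanishes near $\infty$ and near each $x_j$, and it is unaffected by points $x_j$ close to $\infty$. Since $L^6_1\subset C^0$, it satisfies a uniform pointwise bound
\begin{equation}\label{eq:bound}
|\nu|+|\nabla_A\nu|\leq C_0 .
\end{equation}

When we study the moduli space of $E_j$, $j=0,1$, an \emph{ideal solution} will be a solution $(z,A,\Phi,\mathbf x)$ on a bundle $E$ with $\kappa(E)\leq\kappa(E_j)$, where $\mathbf x$ has length $\ell=\lfloor\kappa(E_j)-\kappa(E)\rfloor$. Entries of $\mathbf x$ may coincide or equal $\infty$.

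\begin{lem}\label{lem:cpt}
Ideal solutions occur only on a finite list of bundles, which depends only on $C_0$. Let $\nu$ vary in a bounded set in a finite-dimensional space of perturbations. Then every sequence of ideal solutions on one bundle has a subsequence that, modulo gauge, either converges, or converges away from finitely many points to an ideal solution on a bundle with smaller $\kappa$. The same holds for the equation $F_A^+=\nu_1$ with $\nu$ of type I.
\end{lem}

\begin{proof}
This is the argument of \cite[\S4]{FL98} (see also \cite{Te00}). We check that it applies to these perturbations and at the singular point. There is a constant $\delta>0$ with $\langle(\Phi\Phi^*)_{00}\Phi,\Phi\rangle\geq\delta|\Phi|^4$. The Weitzenb\"ock formula and \eqref{eq:bound} give
\[
\tfrac12\Delta|\Phi|^2+|\nabla_A\Phi|^2+\delta|\Phi|^4\leq\mathrm{const}\,(|\Phi|^2+|\Phi|).
\]
So $\Phi$ and $F_A^+$ are bounded pointwise, and $\nabla_A\Phi$ is bounded in $L^2$. By Chern--Weil theory $\kappa$ is bounded below and $F_A$ is bounded in $L^2$.

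On a ball of small energy, Uhlenbeck's gauge and the bound on $F_A^+$ give interior $L^6_1$ bounds on $(A,\Phi)$. Then \eqref{eq:bound} bounds $\nu$ in $L^6_1$, so $(A,\Phi)$ is bounded in $L^6_2$ on a smaller ball. A subsequence therefore converges in $L^6_1$ on compact subsets of the complement of a finite set of concentration points.

Consider one term of $\nu$. If a concentration point lies in the interior of $K$, the sequence eventually leaves the orbit of the slice, on which curvature is bounded in $L^6$. So the term vanishes in the limit near that point. It also vanishes near all other concentration points, because $\sigma$ is supported in the interior of $K$. Thus the limit satisfies the unperturbed equations near each concentration point. A finite-energy solution of these equations on a punctured ball extends smoothly after a gauge transformation \cite[\S4]{FL98}. At $\infty$ we apply this on the uniformizing ball, and the action of $\Gamma$ extends because it preserves the connection.

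As $F_A^+$ is bounded, the energy lost at a concentration point is $8\pi^2$ times the local change in $\kappa$, which is a positive integer at a smooth point. Add the smooth concentration points to $\mathbf x$ with these multiplicities, and put any spare entries at $\infty$. If the new tuple meets $K$, then the corresponding term of $\nu$ is zero both in the limit and far out in the sequence; on $\partial K$ this is ensured by $b_3$. If it does not meet $K$, then every factor of the term converges. So the limit is an ideal solution.
\end{proof}

\begin{lem}\label{lem:gp}
There is a perturbation $\nu=\nu^{I}+\nu^{II}$ with the following properties.
\begin{enumerate}
\item[(a)] The equation $F_A^+=\nu^I$ has no ideal solutions on bundles with $\kappa<59/120$. Its moduli space $\cM_1\to B$ on $E_1$ is compact, and is regular over $C$ and over $D$.
\item[(b)] The equations \eqref{eq:mon} for $E_1$ have no ideal solutions on bundles with $\kappa<59/120$.
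\end{enumerate}
\end{lem}

\begin{proof}
Take an ideal solution with $A$ irreducible and $\Phi\neq0$. Let $K$ be the complement of very small balls about $\infty$ and the $x_j$, and let $\beta$ be supported in thin shells about $\partial K$. Then $A|_K$ is irreducible, $\Phi|_K\neq0$, and $b_3=1$ near this solution. By density, sections supported in $K$ span the cokernel of the linearized equations in the fiber. Hence finitely many perturbations of type II make the linearization surjective along any compact set of such solutions. By Sard's theorem, a compact stratum of such solutions becomes regular over $C$ and $D$ after an arbitrarily small perturbation. The same is true for irreducible solutions of $F_A^+=\nu^I$ and perturbations of type I. By Lemma \ref{lem:cpt}, if all strata below some value of $\kappa$ are empty, they stay empty under small further perturbations.

For small $\nu^I$, Chern--Weil theory excludes solutions of $F_A^+=\nu^I$ with $\kappa<0$. The moduli space on $E(Q',0)$ is then compact. Its dimension over $D$ is $-4+2$, so we can make it empty. Then $\cM_1$ is compact, and we make it regular. This proves (a).

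For (b), go through the finite list of bundles in order of increasing $\kappa$, keeping $\nu^{II}$ small. At each step the ideal solutions form a compact set, since all lower strata are empty. They have $A$ irreducible, and $\Phi\neq0$ by (a). Their formal dimension, including the base and the tuple $\mathbf x$, is at most $(d+2i-1)+2+4\ell$. By \eqref{table} this is
\[
1-2m\ \text{ on }E(Q,m),\qquad-1-2m\ \text{ on }E(Q',m),\qquad-4-2m\ \text{ on }E(\theta,m),
\]
where $m\geq1$, $m\geq0$ and $m\geq1$ respectively. All these numbers are negative, so each stratum can be made empty in turn.
\end{proof}

\section{Two Cobordisms}

The determinant line of the ASD deformation complex is orientable over the connected configuration space of each fiber, compatibly with gluing (\cite{Do87}, \cite[\S5.4]{Do02}). Since $H^1(B;\bZ/2)=0$, it is orientable over the whole family. Together with the complex orientation of the Dirac index, this orients all the moduli spaces below.

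In particular, the part of $\cM_1$ over $D$ is a compact oriented surface whose boundary covers the part over $C$ with degree $p$. So there is a fundamental class $[\cM_1]\in H_2(\cM_1;\bF_p)$. Let $\cL_j$ be the determinant line of the Dirac operators $D_A$ on $E_j$. Since $i(E_1)=0$ and $i(E_0)=-1$, the lines $\cL_1$ and $\cL_0^2$ descend to the spaces of irreducible connections modulo $\cG$.

\begin{lem}\label{lem:van}
$\langle c_1(\cL_1),[\cM_1]\rangle=0$ in $\bF_p$.
\end{lem}

\begin{proof}
In the equations \eqref{eq:mon} on $E_1$ write $\Phi=\sqrt\tau\,\phi$, with $\tau\geq0$ and $\|\phi\|_{L^2}=1$. They become
\[
F_A^+=\tau(\phi\phi^*)_{00}+\nu_1,\qquad D_A\phi=\tau^{-1/2}\nu_2 .
\]
Since $\nu^{II}$ vanishes for small $\tau$ and all connections are irreducible, this is a smooth Fredholm section over a Banach manifold with boundary $\{\tau=0\}$. Its index is $1$ over $D$ and $0$ over $C$. Its zero set is compact: by Lemmas \ref{lem:cpt} and \ref{lem:gp}(b) the pairs $(A,\Phi)$ have convergent subsequences, and then so do the $\phi$, by the elliptic estimate for $D_A$.

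At $\tau=0$ the solutions are the pairs with $[A]\in\cM_1$ and $[\phi]\in\mathbb P(\ker D_A)$. Add a small complex linear term of finite rank to the index zero family $D_A$ over $\cM_1$. Generically the result is invertible over $C$, and fails to be invertible at finitely many points over $D$. These points have one-dimensional kernel and are the transverse zeros of the canonical section of $\cL_1$. Their signed number modulo $p$ is $\pm\langle c_1(\cL_1),[\cM_1]\rangle$.

Extend this perturbation to $\tau>0$. Since the zero set is compact, a further small finite-rank perturbation makes it regular, first over $C$ and then over $D$, and keeps it compact. Over $D$ we obtain a compact oriented $1$-manifold. Its boundary consists of the points just counted, together with $p$ equally oriented copies of the finite moduli space over $C$. So the count is divisible by $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
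Let $\cM_0\to B$ be the moduli space of $F_A^+=\nu^I$ on $E_0$. Its dimension over $D$ is $3$. We describe its ends and its reducibles.

By Lemmas \ref{lem:cpt} and \ref{lem:gp}(a), a divergent sequence in $\cM_0$ has a subsequence with limit in $\cM_1$, and it loses charge $1/120$ at $\infty$. In the uniformizing ball the bubble is a $\Gamma$-invariant instanton of charge one. This is the standard instanton centered at the origin, which is regular and unique up to scale. Its isotropy is $\theta$ at the center and $Q$ at the point where it is attached. There is no gluing parameter, since $Q$ is irreducible. The space $\cM_1$ is regular, and the perturbation vanishes near $\infty$. So the gluing theorem (\cite[Chapter 4]{Do02}, after making the metric cylindrical near $\infty$ by a conformal change) shows that, outside a compact set, $\cM_0$ is a regular collar $\cM_1\times(0,\epsilon)$.

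Our family is a product near $\infty$. A section of the collar is therefore obtained from $\cM_1$ by gluing in one fixed instanton, and by excision $\cL_0^2$ restricts on it to $\cL_1^2$.

The only vectors of square $-2$ in $\alpha+2H^2(X)$ are $\pm\alpha$. As $H_1(X)=0$ and $b^+=0$, each fiber of $\cM_0$ contains exactly one reducible, the ASD connection on $L_\alpha\oplus\bC$. The diagonal part of its deformation complex has $H^1=H^2=0$. The off-diagonal part is a complex Fredholm family over $B$ of index $1$, whose index bundle is associated with $N_\alpha$. Such an operator fails to be surjective only in real codimension $4$. After a small linear perturbation near the reducibles, the kernels therefore form a line bundle $\mathcal N$ with $\langle c_1(\mathcal N),[B]\rangle=\wt(N_\alpha)$. The link of the reducibles is $S(\mathcal N)/S^1\cong B$.

Along the reducibles the Dirac index bundle is associated with $\Ind D_{\xi+2\alpha}+\Ind D_\xi$. The first summand has dimension $-1$ and the second is zero by Lemma \ref{lem:SW}. The element $\mathrm{diag}(\lambda,\lambda^{-1})$ of the stabilizer acts by $\lambda^2$ on $\mathcal N$ and by $\lambda^{-2}$ on $\cL_0^2$. Hence $\cL_0^2$ descends on the link to $\mathcal N\otimes(\det\Ind D_{\xi+2\alpha})^2$.

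Remove the end and a neighborhood of the reducibles, and make the compact remainder regular over $C$ and $D$ by a small finite-rank perturbation. This gives a homology with $\bF_p$ coefficients, in the space of irreducible connections, between the link and $\pm[\cM_1]$. Evaluating $c_1(\cL_0^2)$ and using Lemma \ref{lem:van}, we get
\[
\wt(N_\alpha)+2\wt(\Ind D_{\xi+2\alpha})=\pm2\langle c_1(\cL_1),[\cM_1]\rangle=0.\qedhere
\]
\end{proof}

\section{Congruence Relations}

We now express these results in terms of the fixed set. The expansion of Lefschetz formulas modulo $p$ goes back to \cite{HLM89}, and its formulation in localized equivariant cohomology is used in \cite{Ba26}.

The isometry group of $E_8$ has order $2^{14}\cdot3^5\cdot5^2\cdot7$. So either $G$ acts trivially on $E_8$, and we put $r=8$, or $p=7$ and the generator is conjugate to a cyclic permutation of seven of the usual eight coordinates, and we put $r=1$. In the second case $(\frac12,\dots,\frac12)$ is an invariant root. In both cases $H^2(X;\bF_p)$ is the sum of a free module and a trivial module of dimension $r+n$. The Borel spectral sequence gives $\dim H^*(X^G;\bF_p)\leq1+r+n$, and the Lefschetz formula gives $\chi(X^G)=1+r+n$. So $X^G$ has no odd cohomology. Fixed surfaces are orientable since $p$ is odd, and hence they are spheres.

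Put $R=H^*(X^G;\bF_p)$. This ring has a factor $\bF_p$ for each point and a factor $\bF_p[y]/(y^2)$ for each oriented sphere, where $y$ is the orientation class. Define
\[
\int f=\sum_{\text{points }x}\frac{f(x)}{ab}+\sum_{\text{spheres }F}\Big\langle\frac{f|_F}{c+ky},[F]\Big\rangle .
\]
The pairing $\int ff'$ on $R$ is non-degenerate. Define $p_1,s^2\in R$ by
\[
\begin{array}{lll}
p_1=a^2+b^2,&s=a+b&\text{at a point},\\
p_1=(c+ky)^2,&s=c+(k+2)y&\text{on a sphere}.
\end{array}
\]
These are the restrictions of the equivariant classes $p_1(TX)$ and $p_1(\Lambda^+)$, with the generator of $H^2(BG)$ set equal to $1$. All of this depends only on the fixed point data modulo $p$. For $v\in H^2(X)^G$ we also write $v$ for the restriction of the equivariant class $c_1(L_v)$. Its coefficient of $y$ on $F$ is $v\cdot F$. The localization formula on $(X,\Sigma)$ gives
\begin{equation}\label{eq:loc}
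\int v=0,\qquad\int vv'=v\cdot v' .
\end{equation}
Let $V\subset R$ be the image of $E_8$ if $r=8$, and the line spanned by an invariant root if $r=1$.

Give $v$ and $\xi$ degree $1$, give $p_1$ and $s^2$ degree $2$, and let $[\ ]_j$ denote the part of degree $j$. For $\xi\in R$ put
\[
I(\xi)=\sum_{j=2}^4u^{j-2}\int\big[\exp(\xi/2)(1-p_1/24)\big]_j\in\bF_p[u]/(u^3).
\]
Define $\ch(\zeta^k)=\exp(ku)$ on $R(G)$. For invariant characteristic vectors we have
\begin{equation}\label{eq:lef}
\ch(\Ind D_\xi-\Ind D_{\xi'})=I(\xi)-I(\xi')\pmod{u^3}.
\end{equation}
Indeed, the two operators agree near $\infty$, so the fixed point formula \cite{AS68} expresses the difference of their characters as a sum over $X^G$. Multiplied by $(\zeta-1)^2$, this is an identity in $\bZ_{(p)}[\zeta]$. Now apply the homomorphism to $\bF_p[u]/(u^5)$ with $\zeta\mapsto\exp(u)$, which exists because $p\geq7$. The degree $4$ term of the $\widehat A$-class cancels in the difference, and we obtain \eqref{eq:lef}.

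\begin{prop}\label{prop:rel}
The following hold in $R$, where $i,j$ range over $1,\dots,n$.
\begin{enumerate}
\item[(R1)] $R$ is the orthogonal direct sum of $\bF_p\cdot1$, $V$ and the lines $\bF_pe_i$, and $\int e_i^2=-1$.
\item[(R2)] $\int e_ivv'=0$ and $\int e_ie_jv=0$ for $v,v'\in V$ and $i\neq j$.
\item[(R3)] $s^2-\sum e_i^2-1$ is orthogonal to $1$ and to $V$.
\item[(R4)] $I(\sum\varepsilon_ie_i)$ has the same value $I_0$ for all signs $\varepsilon_i=\pm1$. If one sign is replaced by $\pm3$, the value is $I_0-\exp(wu)$ for some $w\in\bF_p$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:loc}, $V$ and the $e_i$ span a non-degenerate subspace of dimension $r+n$ orthogonal to $1$. This gives (R1). The sum of a free orbit of basis vectors is orthogonal to all these summands, so it is zero in $R$. Thus (R4) follows from Lemma \ref{lem:SW} and \eqref{eq:lef}.

Let $\alpha$ and $\xi$ be as in Proposition \ref{prop:key}. Since $\Ind D_\xi=0$, equation \eqref{eq:lef} gives
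\[
\wt(\Ind D_{\xi+2\alpha})=\int\Big(\frac{\alpha^3}6+\frac{\xi\alpha^2}4+\frac{\xi^2\alpha}8-\frac{p_1\alpha}{24}\Big).
\]
The ASD complex has the symbol of the Dirac operator coupled to the positive spinors, whose Chern character is $2+s^2/4+\cdots$. Its untwisted index is the trivial representation. The argument for \eqref{eq:lef} therefore also gives
\[
\wt(N_\alpha)=-\int\Big(\frac{\alpha^3}3+\frac{s^2\alpha}4-\frac{p_1\alpha}{12}\Big).
\]
So Proposition \ref{prop:key} says that $2\int\xi\alpha^2+\int(\xi^2-s^2)\alpha=0$. Using both $\alpha$ and $-\alpha$, we obtain
\[
\int\xi\alpha^2=0,\qquad\int(\xi^2-s^2)\alpha=0 .
\]
Letting the signs in $\xi$ vary gives $\int e_i\alpha^2=0$, $\int e_ie_j\alpha=0$ and $\int(s^2-\sum e_i^2)\alpha=0$. A quadratic form on $E_8\otimes\bF_p$ that vanishes on all roots is zero, since the sum of the simple roots along any path in the Dynkin diagram is a root. This proves (R2) and the orthogonality to $V$ in (R3).

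It remains to pair with $1$. Localization on the closed manifold $X\cup_\Sigma-P$ gives $\int_X1=\int_P1$ and $\int_Xp_1-\int_Pp_1=-3N$. Also $\int_X(s^2-p_1)=2\chi(X^G)\equiv2\chi(X)$, and similarly for $P$. By \eqref{eq:P}, $s^2=1$ on $P$. Hence $\int_Xs^2=\int_X1-3N+2N=\int_X(1+\sum e_i^2)$.
\end{proof}

\section{Blowing Down the Fixed Point Data}

In this section fixed point data are abstract lists, with self-intersections taken modulo $p$. They are not assumed to come from an action.

\begin{prop}\label{prop:down}
Suppose that fixed point data, a subspace $V$ and elements $e_1,\dots,e_n$ satisfy \textup{(R1)--(R4)}, with $n\geq1$. Then the data arise by one of the moves \textup{(B1)--(B3)} from data satisfying \textup{(R1)--(R4)}, with the same $V$ and with one element $e=e_i$ omitted. For \textup{(B2)} and \textup{(B3)}, the coefficient of $y$ in $e$ on the sphere involved is non-zero.
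\end{prop}

\begin{proof}
\emph{Step 1: the choice of $e$.} The coefficients of $u$ and $u^2$ in $I(\xi)$ are $\int(\xi^3-p_1\xi)/48$ and $\int(\xi^4-2p_1\xi^2)/384$. Put $T=3\sum e_i^2-p_1$. Taking the coefficients of $\varepsilon_i\varepsilon_j\varepsilon_k$, $\varepsilon_i$ and $\varepsilon_i\varepsilon_j$ in (R4), for distinct indices, gives
\begin{equation}\label{eq:three}
\int e_ie_je_k=0,\qquad\int e_i(T-2e_i^2)=0,\qquad\int e_ie_j(T-2e_i^2-2e_j^2)=0 .
\end{equation}
By (R1), (R2) and the first equation, $e_iV\subset\bF_pe_i$ and $e_ie_j=me_i+m'e_j$, where $m=-\int e_i^2e_j$ and $m'=-\int e_ie_j^2$. Substituting this in the third equation and using the second gives $4mm'=0$.

Choose $e=e_i$ so that the ideal $eR$ has the least dimension. Suppose that $ee_j=m'e_j$ with $m'\neq0$ and $j\neq i$. Then $e_jR\subset eR$, so these ideals are equal and $e^2=m'e$. This contradicts $\int e=0$ and $\int e^2=-1$. Hence $ee_j\in\bF_pe$ for all $j\neq i$, and $eR$ has basis $e,e^2$.

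\emph{Step 2: the class $p_1$ on $eR$.} The second equation of \eqref{eq:three} now reads $\int p_1e=\int e^3$. Put $\xi'=\sum_{j\neq i}e_j$ and write $\xi'e=\lambda e$. Then
\[
I(\xi'+3e)-I(\xi'+e)=\exp(\lambda u/2)\Big(-1+\frac u2\int e^3+\frac{u^2}{24}\int(5e^4-p_1e^2)\Big).
\]
By (R4) the last factor has the form $-\exp(wu)$, so $\int p_1e^2=5\int e^4+3(\int e^3)^2$. Let $a,b\in\bF_p$ be the eigenvalues of multiplication by $e$ on $eR$. From $e(e-a)(e-b)=0$ we get $\int e^3=-(a+b)$ and $\int e^4=-(a^2+ab+b^2)$. It follows that the element $e\,(p_1-e^2-(a-b)^2)$ of $eR$ is orthogonal to $1$ and to $e$. The pairing between $eR$ and the span of $1,e$ is non-degenerate, so
\begin{equation}\label{eq:p1}
e\,\big(p_1-e^2-(a-b)^2\big)=0 .
\end{equation}

\emph{Step 3: the three cases.} The ideal $eR$ is a product of ideals in the factors of $R$, and $e^2\neq0$. This leaves three possibilities. In each we use $\int e=0$, $\int e^2=-1$ and \eqref{eq:p1}. Note that a pair of rotation numbers is determined by its product and its sum of squares.

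(1) The ideal consists of the factors of two points, at which $e$ equals $a$ and $b$. The products of the rotation numbers there are $a(b-a)$ and $b(a-b)$, and the sums of squares are $a^2+(a-b)^2$ and $b^2+(a-b)^2$. So the points are $(a,b-a)$ and $(a-b,b)$. Replace them by one point $(a,b)$.

(2) The ideal consists of the factor of a point, at which $e=a$, and the ideal $(y)$ on a sphere $(c;k)$. Here $b=0$. The point has product $-a^2$ and sum of squares $2a^2$, so it is $(a,-a)$. On the sphere \eqref{eq:p1} gives $c^2=a^2$. Orient it so that $c=a$; then $e=y$ there. Delete the point and replace $k$ by $k+1$.

(3) The ideal is the factor of a sphere $(c;k)$. Here $a=b$, and \eqref{eq:p1} gives $e^2=(c+ky)^2$. Orient the sphere so that $e=c+ky$. Then $c=a$ and $k=\int e^2=-1$. Replace the sphere by a point $(a,a)$.

These replacements undo (B1), (B2) and (B3) respectively.

\emph{Step 4: the relations persist.} Use primes for the new data. In each case $R'$ is identified with the codimension one subring $\{f\in R: fe\in\bF_pe\}$, and $\int'f=\int f$ on it. By Step 1 this subring is spanned by $1$, $V$ and the $e_j$ with $j\neq i$. So (R1) and (R2) hold for $R'$. If $fe=\lambda e$, substitution in each of the three cases gives
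\[
\int fe=0,\qquad\int fe^2=-\lambda,\qquad\int fe(e^2-p_1)=0,
\]
\[
\int fp_1-\int' fp_1'=-3\lambda,\qquad\int fs^2-\int' fs'^2=-\lambda .
\]
Thus $\int f(s^2-e^2)=\int'fs'^2$, which gives (R3). Taking for $f$ the positive powers of $\xi'\in R'$ shows that $I(\xi'+e)-I'(\xi')$ does not depend on $\xi'$, which gives (R4).
\end{proof}

Apply this proposition $n$ times to the data of $X$, and call the result the \emph{core}. Its ring is $\bF_p\cdot1\oplus V$, so its Euler characteristic is $1+r$, and (R3) says that $s^2=1$. Thus every point of the core has the form $(a,1-a)$, and every sphere has $c=\pm1$ and $k\equiv-2\pmod p$.

\section{The $G$-Signature Theorem and the Proof of Theorem A}

Give each sphere of the core the integer self-intersection $-2$, and perform the $n$ moves again in reverse order. This assigns to each fixed sphere $F$ of $X$ an integer $k_F^0\equiv F\cdot F\pmod p$.

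\begin{lem}\label{lem:dF}
$F\cdot F=k_F^0-p\,d_F$ with $d_F\geq0$.
\end{lem}

\begin{proof}
Suppose that $F$ is involved in $j$ moves. By Proposition \ref{prop:down}, $e_i\cdot F\neq0$ for at least $j$ values of $i$. If $F$ is not in the core, then $k_F^0=-j$, and we are done. If it is, then $k_F^0=-2-j$. The ring of the core is spanned by $1$ and $V$, so some element of $V$ has a non-zero coefficient of $y$ on $F$. The component of $[F]$ in $E_8$ is therefore non-zero, and it contributes at most $-2$ to $F\cdot F$.
\end{proof}

Write $C_a=\cot(\pi a/p)$, and associate with fixed point data the number
\[
\Psi=\sum_{\text{points}}(C_aC_b-1)-\sum_{\text{spheres}}\big(k(1+C_c^2)+2\big)\in\bQ(\zeta).
\]
Since $X$ is negative definite, its $g$-signature is $1-\chi(X^G)$, and the same holds for $P$. The $G$-signature theorem \cite{AS68} for $X\cup_\Sigma-P$ therefore says that $\Psi(X)=\Psi(P)$. The addition formula $C_aC_b-1=C_{a+b}(C_a+C_b)$ shows that $\Psi$ is unchanged by (B1), and it is clearly unchanged by (B2) and (B3). The same formula evaluates $\Psi$ on \eqref{eq:P}. We obtain
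\begin{equation}\label{eq:sig}
\Psi(\text{core})+p\sum_Fd_F(1+C_{c_F}^2)=C_1(C_2+C_3+C_5-C_1).
\end{equation}

\begin{lem}
All the $d_F$ are zero.
\end{lem}

\begin{proof}
Take the trace of \eqref{eq:sig} from $\bQ(\zeta)$ to $\bQ$. We have $\Tr C_a^2=(p-1)(p-2)/3$, so $\Tr(1+C_a^2)=S:=(p^2-1)/3$. By the Cauchy--Schwarz inequality, $|\Tr C_aC_b|\leq\Tr C_1^2$. So the right side has trace less than $2S$. The core has at most nine points, each contributing at least $-S$, and its spheres contribute positively. Hence $p\sum d_F<11$, which settles $p\geq11$.

For $p=7$ we have $S=16$, $\Tr C_a^2=10$, and $\Tr C_aC_b=\pm2$ when $a\neq\pm b$. No point of the core has $a=-b$, so each contributes at least $-8$. The right side has trace at most $-4$. Hence $112\sum d_F\leq68$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $h=(p-1)/2$. Let the core have $f$ spheres, and $m_a$ points $(a,1-a)$ for $2\leq a\leq h+1$. Dividing \eqref{eq:sig} by $C_1$ gives
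\begin{equation}\label{eq:cot}
2fC_1+\sum_{a=2}^hm_a(C_a-C_{a-1})-2m_{h+1}C_h=C_2+C_3+C_5-C_1 .
\end{equation}
The numbers $C_1,\dots,C_h$ are linearly independent over $\bQ$ \cite{Ch70}, so we may compare coefficients.

Let $p\geq11$. The sum of all the coefficients gives $f=1+m_{h+1}$. The coefficients of $C_1,\dots,C_4$ give
\[
m_2=2f+1,\qquad m_3=2f,\qquad m_4=m_5=2f-1 .
\]
The Euler characteristic of the core is $9$, and it is at least $10f-1$. So $f=1$, there are no further points, and the core is \eqref{eq:P}.

Let $p=7$. Then $C_5=-C_2$, and \eqref{eq:cot} gives $m_2=m_3=2f+1$ and $m_4=f$. So $1+r=7f+2$. If $r=8$, then $f=1$ and the core is \eqref{eq:P} modulo $7$. If $r=1$, then $f=0$ and the core is \eqref{eq:P7}.

Now carry out the $n$ moves as actual blow-ups of $P$ or $P_7$, and blow up $(N-n)/p$ free orbits. Since all $d_F$ vanish, the result has the fixed point data of $X$. It also has the same equivariant intersection form, because the isometries of $E_8$ of order $7$ form one conjugacy class. No blow-up removes a fixed sphere, and there are no blow-ups when $N=0$.
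\end{proof}

\begin{remark}
For simply-connected $X$ with $Q_X=E_8$ and $p\geq11$, pseudofree actions can also be excluded by combining Lemma \ref{lem:SW} with Anvari's congruences, without Proposition \ref{prop:key}. Put $\gamma_j=\zeta^{j/2}+\zeta^{-j/2}$, with exponents in $\bF_p$. Let $S_j$ be the contribution to the spin Lefschetz formula of the points with $a+b\equiv\pm j$. These points contribute $-2\gamma_jS_j$ to $\Psi$. Comparing the Dirac and signature formulas with those of $P$ gives $S_1+S_7=S(P)$ and $\gamma_1S_1+\gamma_7S_7=\gamma_1S(P)$, where $S(P)$ is the total spin contribution of \eqref{eq:P}. So $S_7=0$, and the points with $a+b\equiv\pm1$ satisfy \eqref{eq:cot} with $f=0$. This contradicts $f=1+m_{h+1}$.
\end{remark}

\section{Pseudofree Actions}\label{sec:ex}

Both of the following examples use standard constructions from the theory of surface singularities.

\begin{ex}\label{ex:seven}
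Let $\bZ/7$ act on $\bC^3$ with weights $(15,10,6)\equiv(1,3,6)$. The monomial $yz$ has weight $16\equiv30\pmod7$, so the surface
\[
x^2+y^3+z^5+\varepsilon yz=0
\]
is invariant. For small $\varepsilon\neq0$, its intersection with the unit ball has boundary equivariantly diffeomorphic to $\Sigma$, and its only singularity is a node at the origin. Let $P_7$ be obtained by resolving the node. For a rational double point the minimal resolution is diffeomorphic to the Milnor fiber \cite{Br68}. Applying this to the node and to the $E_8$ singularity shows that $P_7$ is diffeomorphic to the $E_8$ plumbing.

The action is free away from the exceptional conic $x^2+\varepsilon yz=0$, and on the conic it fixes only $[0:1:0]$ and $[0:0:1]$. Local coordinates at these points are $(y,x/y)$ and $(z,x/z)$, with weights $(3,-2)$ and $(-1,2)$. This gives \eqref{eq:P7}. The Lefschetz number is $2$ rather than $9$, so the action on homology is non-trivial.
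\end{ex}

\begin{ex}\label{ex:diag}
Compactify the $E_8$ singularity to the surface $x^2+y^3+z^5w=0$ in the weighted projective space $\mathbb P(3,2,1,1)$, and let the circle fix $w$. The surface is smooth along $w=0$, which is a rational cuspidal curve of self-intersection $1$. Remove the open cone on $\Sigma$ and reverse the orientation. What remains is a regular neighborhood of this curve, and it is a definite filling with form $\langle-1\rangle$. The curve is parametrized by $[\tau^3:-\tau^2:1:0]$, and the circle acts by $\tau\mapsto t^{-1}\tau$. So $\bZ/p$ has exactly two fixed points for every prime $p\geq7$.
\end{ex}

\begin{proof}[Proof of Theorem B]
A pseudofree action is free on the boundary, since the boundary has an equivariant collar. So the group is cyclic of order prime to $30$. By Theorem A, its order is a power of $7$ and its subgroup of order $7$ acts non-trivially on $E_8$. The group therefore embeds in the isometry group of $E_8$, whose order is not divisible by $49$.

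For existence, apply (B1) repeatedly to Examples \ref{ex:seven} and \ref{ex:diag}. Each has a point with $a\neq b$; in the second example this is the cusp, with rotation numbers $(2,-3)$. The two points created by (B1) cannot both have equal rotation numbers, since this would force $3a\equiv0$. So the process can be continued indefinitely.
\end{proof}

\begin{proof}[Proof of Corollary C]
The two sides of $\Sigma$ are spin and have $H_1=0$. The Rokhlin invariant of $\Sigma$ is non-zero, so each side has signature $8$ modulo $16$. Their second Betti numbers add up to $16$, so their forms are $E_8$ and $-E_8$. In particular the group preserves each side. Orient each side to be negative definite. Its boundary is then $\Sigma$ with the orientation of the link, since otherwise its union with the plumbing would contradict Donaldson's theorem \cite{Do87}. By Theorems A and B, the group is $\bZ/7$ and it has two fixed points on each side. For existence, take the double of $P_7$. The plumbing consists of a $0$-handle and eight evenly framed $2$-handles, so its double is $\#^8S^2\times S^2$.
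\end{proof}

\end{document}
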